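\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{An elementary proof of quasi-purity of the branch locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

An extension of function fields can be tested for ramification at all valuations, or only at those which come from prime divisors. For curves the two tests are the same. In higher dimension the first involves many more valuations, including ones with defect or with a value group that is not finitely generated. Nevertheless, A.~Schmidt \cite{Sch20} showed that the second test suffices.

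Fix an arbitrary field $k$ and a finitely generated extension $K$ of $k$. By a \emph{$k$-valuation} we mean a Krull valuation, of any rank, that vanishes on $k^\times$. A \emph{model} of $K$ is a normal, connected, separated $k$-scheme $X$ of finite type whose function field is $K$. We write $X_L$ for its normalization in a finite extension $L$ of $K$. The purpose of this note is to give an elementary proof of Schmidt's theorem.

\begin{itheorem}[Quasi-purity of the branch locus]\label{main}
Suppose that some $k$-valuation of $L$ ramifies in the finite separable extension $L/K$. Then $K$ has a model $X$ for which $X_L\to X$ is ramified along a Weil prime divisor of $X_L$.
\end{itheorem}

The proof in \cite{Sch20} is a short deduction from two substantial results. Temkin's inseparable local uniformization \cite{Te13} centers the valuation on a regular scheme, and Zariski--Nagata purity then produces the divisor. Recently H\"ubner and Temkin \cite{HT26} found divisorial points in the wild locus of an \'etale morphism in the more general setting of adic spaces. They fiber by curves and move along a segment of a curve. Their argument relies on the structure theory of adic curves, including local uniformization for these, and on the results of \cite{CTT16}.

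We also move the valuation in one variable at a time, but we use no uniformization, alteration, stable reduction or purity theorem. The input is Galois theory and the textbook facts on valuations listed in Section~\ref{sec-inertial}. The idea is to follow a single automorphism $\sigma$ of prime order in an inertia group. This frees us from the field $K$, and we can work over a rational function field $F(x)$ with $F$ algebraically closed. There the valuation is an explicit limit of Gauss valuations, and after a root of $x$ has been extracted its inertia group is a $p$-group. A proper subgroup of a finite $p$-group lies in a normal subgroup of index $p$. So one Artin--Schreier computation shows that the nearby Gauss valuations have the same inertia group. Their residue fields are larger, and we conclude by induction.

Several ingredients have a history. Approximation by Gauss valuations goes back to Kaplansky's pseudo-convergent sequences \cite{Ka42}, see also \cite{APZ90}. Extracting a root of $x$ is Abhyankar's lemma. The reduction of Artin--Schreier equations to polynomials with exponents prime to $p$ is taken from Kuhlmann's work on henselian rationality \cite{Ku19}, although we do not need his theorem. Limits of inertia elements and the density of divisorial tame inertia were studied by Pop \cite{Po10}.

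\section{Inertial automorphisms}\label{sec-inertial}

Valuations are written additively. For a valuation $w$ of a field $M$, the valuation ring, value group and residue field are denoted by $\cO_w$, $wM$ and $Mw$. We often keep the letter $w$ for restrictions to subfields. We put $p=\operatorname{char}k$. If $p=0$, a (pro-)$p$-group means the trivial group.

\begin{definition}
An automorphism $\sigma$ of $M$ is \emph{inertial at $w$} if $w(\sigma y-y)>0$ for all $y\in\cO_w$. Equivalently, $\sigma$ preserves $\cO_w$ and acts trivially on $Mw$.
\end{definition}

These automorphisms form a group. The property is inherited by $\sigma$-stable subfields, and it is not affected by purely inseparable extensions.

Let $M/E$ be a normal algebraic extension of fields containing $k$, and let $w$ be a $k$-valuation of $M$. The stabilizer of $\cO_w$ in $\Aut(M/E)$ is the decomposition group $D_w$, and the inertial elements form the inertia group $I_w=I_w(M/E)$. Both are closed subgroups. If $M/E$ is Galois, a subextension is unramified at $w$ exactly when $I_w$ fixes it pointwise. We use the following standard facts, see \cite[Chapters 3 and 5]{EP05}.

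\begin{itemize}
\item[(V1)] $\Aut(M/E)$ permutes the extensions of $w|_E$ to $M$ transitively, and $D_w\to\Aut(Mw/Ew)$ is surjective.
\item[(V2)] If $M/E$ is Galois, the residue field of $M^{I_w}$ is separable over $Ew$.
\item[(V3)] If $wE$ is divisible, then $I_w$ equals the ramification group, and so is a pro-$p$-group.
\item[(V4)] If $M/E$ is Galois and $w$ has rank one, then $E$ is dense in $M^{D_w}$. (In rank one, the henselization lies in the completion.)
\end{itemize}

\begin{lemma}\label{lift}
Let $\sigma$ be an automorphism of $M$ such that $\sigma E=E$ and $\sigma|_E$ is inertial at $w|_E$. Then $g\sigma$ is inertial at $w$ for some $g\in\Aut(M/E)$.
\end{lemma}

\begin{proof}
By the first half of (V1) we can arrange that $g\sigma$ preserves $\cO_w$. It then induces an element of $\Aut(Mw/Ew)$, which we cancel using the second half.
\end{proof}

Fix a non-principal ultrafilter on $\mathbb N$. A statement holds for \emph{almost all} $i$ if the set of $i$ for which it holds belongs to the ultrafilter. In particular, a sequence in a finite set takes one value for almost all $i$. For valuations $w_i$ and $w$ of $M$, we write $w_i\to w$ if, for each $y\in M^\times$, the sign ($+$, $0$ or $-$) of $w_i(y)$ is that of $w(y)$ for almost all $i$.

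\begin{lemma}\label{limit}
\begin{enumerate}
\item[(i)] Valuations $v_i$ of $E$ with $v_i\to w|_E$ have extensions $w_i$ to $M$ with $w_i\to w$.
\item[(ii)] If $w_i\to w$, an automorphism of $M$ which is inertial at almost all $w_i$ is inertial at $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose any extensions $w_i$. The elements of $M$ which lie in $\cO_{w_i}$ for almost all $i$ form a valuation ring. The $w_i$ converge to the corresponding valuation, and this valuation extends $w|_E$. By (V1), conjugating all $w_i$ by one suitable element of $\Aut(M/E)$ makes the limit equal to $w$.

(ii) Call the automorphism $\sigma$ and let $y\in\cO_w$. For almost all $i$ we have $y\in\cO_{w_i}$, and therefore $w_i(\sigma y-y)>0$. Hence $w(\sigma y-y)>0$.
\end{proof}

The converse of (ii) is false, so approximating sequences have to be chosen with some care.

\begin{example}
Let $p\ne2$ and let $\sigma$ act on $k(y,z)$ by changing the signs of $y$ and $z$. It is inertial at the monomial valuation with weights $(1,\sqrt2)$. At the monomial valuation with coprime positive integer weights $(m,n)$, it is inertial only if $m$ and $n$ are both odd.
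\end{example}

\section{Approximation by Gauss valuations}\label{sec-gauss}

In this section $k$ is algebraically closed and $\Omega$ is an algebraically closed extension of $k$ of finite transcendence degree. We are given a non-trivial $k$-valuation $w$ of $\Omega$ with residue field $k$, and a $k$-automorphism $\sigma$ of $\Omega$ which is inertial at $w$. Since $w$ has finite rank, it has a unique coarsening $u$ of rank one, which we regard as real-valued. Thus $\cO_w\subset\cO_u$, and $u(y)>0$ implies $w(y)>0$.

We are also given an algebraically closed field $F$ with $k\subsetneq F\subset\Omega$ and $\sigma F=F$, and an element $x\in\Omega$, transcendental over $F$, with $\sigma x=x$. We put $E=F(x)$ and assume:

\begin{itemize}
\item[(H1)] $Fu=\Omega u$.
\item[(H2)] Either (a) $uF=u\Omega$, or (b) $u(x)\notin uF$ and $u(x)>0$.
\item[(H3)] There are $s\in F^\times$ and a prime $\ell$ such that the positive multiples of $w(s)$ are cofinal in $wF$, and $\sigma$ fixes the $m$-th roots of $s$ for all $m$ prime to $\ell$.
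\end{itemize}

Two consequences are immediate. If $uF\ne0$, then $u(s)>0$, so by (H3) the $u$-values of the $\sigma$-fixed elements of $F^\times$ are dense in $\mathbb R$. If $uF=u\Omega$, then by (H1)
\begin{equation}\label{approx}
\text{for every $y\in\Omega^\times$ there is $b\in F$ with $u(y-b)>u(y)$,}
\end{equation}
and in particular $wF=w\Omega$.

The \emph{Gauss valuation} attached to a generator $t$ of $E/F$ is given by $\sum b_mt^m\mapsto\min w(b_m)$. Its value group is $wF$, and its residue field is the rational function field $k(\bar t\,)$.

\begin{lemma}\label{gauss}
There are $a_i\in F$ and $c_i\in F^\times$, with $a_i=0$ in case \textup{(b)}, such that the elements $t_i=(x-a_i)/c_i$ and their Gauss valuations $v_i$ have the following properties: $w(t_i)>0$, $v_i\to w|_E$, and $\sigma|_E$ is inertial at every $v_i$.
\end{lemma}

\begin{proof}
In case (a), the set $\{u(x-b):b\in F\}$ has no maximum, by \eqref{approx}. Choose $a_0,a_1,\dots$ in $F$ such that $u(x-a_i)$ is strictly increasing and cofinal in this set. Then choose $\sigma$-fixed $c_i\in F$ with
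\[
u(x-a_{i-1})<u(c_i)<u(x-a_i)\qquad(i\ge1).
\]
Given $b\in F$, we have $w(x-b)<w(c_i)<w(x-a_i)$ for large $i$, and then
\[
v_i(x-b)=\min\{w(c_i),\,w(a_i-b)\}=w(x-b).
\]
Factoring into linear factors, we see that every $h\in E^\times$ satisfies $v_i(h)=w(h)$ for large $i$.

In case (b), choose $\sigma$-fixed $c_i\in F$ such that $w(c_i)$ is strictly increasing and cofinal in $\{\gamma\in wF:\gamma<w(x)\}$. If $uF\neq0$, it suffices to let $u(c_i)$ increase strictly to $u(x)$. If $uF=0$, take $c_i=s^i$. For each $\gamma\in wF$, the difference $v_i(x)-\gamma=w(c_i)-\gamma$ has the sign of $w(x)-\gamma$ for large $i$. Hence the term of $x-b$ which has the smaller value at $w$ also has the smaller value at $v_i$ for large $i$. By factoring, we find for each $h\in E^\times$ one monomial $bx^m$ which has the same value as $h$ at $w$ and at $v_i$ for large $i$. As $wF$ is divisible, $v_i(bx^m)$ has the sign of $w(bx^m)$ for large $i$.

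So in both cases $v_i\to w|_E$ and $w(t_i)>0$. The element $\sigma t_i-t_i=(a_i-\sigma a_i)/c_i$ lies in $F$, and its value is positive because $\sigma$ is inertial at $w$. Therefore $\sigma$ preserves the ring $(\cO_w\cap F)[t_i]$ and acts trivially on its quotient $k[\bar t_i]$. Since $\cO_{v_i}$ is the localization of this ring at the kernel of the quotient map, $\sigma|_E$ is inertial at $v_i$.
\end{proof}

Put $R=F[x]$ in case (a) and $R=F[x,x^{-1}]$ in case (b). Let $M\subset\Omega$ be a finite Galois extension of $E$, and put $P=I_w(M/E)$.

\begin{lemma}\label{dense}
$R$ is dense in $M^P$ with respect to $u$.
\end{lemma}

\begin{proof}
For $b\in F$ we can write $x-b=r(1-\delta)$ with $r\in R^\times$, $\delta\in R$ and $u(\delta)>0$. In case (a) take $r=a_i-b$ with $i$ large. In case (b) take for $r$ the term of $x-b$ of smaller value. By the geometric series, the closure of $R$ contains all $1/(x-b)$. Being a ring, it contains $E$.

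An element of $D_u\subset\Gal(M/E)$ acts trivially on $Mu=Fu$. So it is inertial at $u$, and a fortiori at $w$. Thus $M^P\subset M^{D_u}$, and we conclude by (V4).
\end{proof}

The next statement is the heart of the proof.

\begin{proposition}\label{core}
Assume that $\sigma M=M$ and that $P$ is a $p$-group. Then $\sigma|_M$ is inertial at a $k$-valuation of $M$ whose residue field is not algebraic over $k$.
\end{proposition}

\begin{proof}
Extend the $v_i$ of Lemma~\ref{gauss} to valuations $w_i$ of $M$ with $w_i\to w$. For almost all $i$, the group $I_{w_i}(M/E)$ is one and the same group $J$, and $J\subset P$ by Lemma~\ref{limit}\,(ii). We claim that $J=P$.

Suppose not. Then $p>0$, and $J$ lies in a normal subgroup $H$ of index $p$ in $P$. Write $\wp(z)=z^p-z$. By Artin--Schreier theory there are $y\in M^H$ and $g\in P$ with $gy=y+1$ and $\wp(y)\in M^P$. Lemma~\ref{dense} gives
\[
\wp(y)=h+\varepsilon,\qquad h\in R,\quad w(\varepsilon)>0.
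\]
Expand $h$ in powers of $x-a_i$. Modulo $\wp(R)$, constants vanish and $b(x-a_i)^{pm}$ is congruent to $b^{1/p}(x-a_i)^m$. So $h=\wp(r_i)+h_i$, where $r_i\in R$ and $h_i$ is an $F$-linear combination of powers $t_i^m$ with $p\nmid m$. In case (a) only positive $m$ occur. In case (b) we take $r_i$ and $h_i$ independent of $i$. The element $z_i=y-r_i\in M^H$ satisfies
\[
\wp(z_i)=h_i+\varepsilon,\qquad gz_i=z_i+1.
\]
As $g$ is inertial at $w$, the second equation forces $w(z_i)<0$, and then the first gives $w(h_i)<0$. It follows that $v_i(h_i)<0$ for almost all $i$. Indeed, in case (a) we have $v_i(h_i)\le w(h_i)$ because $w(t_i)>0$, and in case (b) we use $v_i\to w|_E$.

Fix $i$ with $v_i(h_i)<0$, $w_i(\varepsilon)>0$ and $I_{w_i}=J$. Choose $b\in F$ with $v_i(b^ph_i)=0$. Then $w_i(b)>0$ and
\[
(bz_i)^p-b^{p-1}(bz_i)=b^ph_i+b^p\varepsilon .
\]
Hence $bz_i\in\cO_{w_i}$, and its residue is a $p$-th root of the residue of $b^ph_i$. The latter is a non-zero $k$-linear combination of powers $\bar t_i^{\,m}$ with $p\nmid m$, so it is not a $p$-th power in $k(\bar t_i)=Ev_i$. The residue of $bz_i\in M^H\subset M^J$ is therefore inseparable over $Ev_i$. This contradicts (V2) and proves the claim.

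By Lemmas~\ref{gauss} and~\ref{lift}, there are $g_i\in\Gal(M/E)$ such that $g_i\sigma$ is inertial at $w_i$. For almost all $i$, the $g_i$ equal a single element $g'$. By Lemma~\ref{limit}\,(ii), $g'\sigma$ is inertial at $w$. So is $\sigma$, whence $g'\in P=J$. For almost all $i$, both $g'$ and $g'\sigma$ are thus inertial at $w_i$, and hence so is $\sigma$. The residue field of $w_i$ contains the transcendental element $\bar t_i$.
\end{proof}

\section{Quasi-purity}

Now $k$ is again arbitrary. Let $L/k$ be finitely generated of transcendence degree $d$. The residue field of a non-trivial $k$-valuation of $L$ has transcendence degree at most $d-1$ over $k$. As in \cite{Sch20}, we speak of a \emph{geometric} valuation if this bound is attained. We will deduce Theorem~\ref{main} from the following statement.

\begin{theorem}\label{auto}
Let $\sigma$ be a $k$-automorphism of $L$ of prime order $\ell$. If $\sigma$ is inertial at some $k$-valuation, then it is inertial at a geometric one.
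\end{theorem}

\begin{proof}
Put $K=L^\sigma$. Among the $k$-valuations at which $\sigma$ is inertial, choose $w$ such that the transcendence degree of $Lw$ over $k$ is maximal. It is non-trivial because $\sigma\ne1$. Lift a transcendence basis of $Kw/k$ to $K$ and adjoin it to $k$. Then $w$ is trivial on the new ground field, and by maximality we have reached the following situation:
\begin{equation}\label{max}
\text{if $\sigma$ is inertial at a $k$-valuation $w'$ of $L$, then $Lw'/k$ is algebraic.}
\end{equation}
We have to show that now $d=1$. Assume that $d\ge2$. We will construct the data of Section~\ref{sec-gauss} and contradict \eqref{max}.

\smallskip
\emph{Step 1: Passage to the algebraic closure.}
Extend $w$ to an algebraic closure $\Omega$ of $L$. By Lemma~\ref{lift}, $\sigma$ extends to an element of the profinite group $I_w(\Omega/K)$. The $\ell$-primary component of this element also extends $\sigma$, and we denote it by $\sigma$ again. All its orbits in $\Omega$ have $\ell$-power length.

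The valuation $w$ is trivial on the algebraic closure $\bar k\subset\Omega$ of $k$, so the inertial automorphism $\sigma$ fixes $\bar k$ pointwise. Replacing $k$, $K$, $L$ by $\bar k$, $K\bar k$, $L\bar k$ preserves \eqref{max}. So we may assume that $k$ is algebraically closed and $\Omega w=k$. Since $\sigma$ fixes all roots of unity, the condition on orbits gives:
\begin{equation}\label{roots}
\parbox{0.8\textwidth}{if $y\in\Omega^\times$ and $y^n\in K$, then $\sigma y/y$ is an $n$-th root of unity whose order is a power of $\ell$.}
\end{equation}
Let $u$ be the rank one coarsening of $w$. Its ring is preserved by $\sigma$.

\smallskip
\emph{Step 2: Choice of $F$.}
Lift a transcendence basis of $Ku/k$ to $K$ and complete it to algebraically independent elements $x_1,\dots,x_{d-1}$ of $K$. Let $F$ be the algebraic closure of $k(x_1,\dots,x_{d-1})$ in $\Omega$. Then $\sigma F=F$ and (H1) holds. Since $d\ge2$, we have $F\ne k$, so $w$ is non-trivial on $F$. As its rank is finite, there is $s\in k(x_1,\dots,x_{d-1})$ such that the positive multiples of $w(s)$ are cofinal in $wF$. By \eqref{roots}, (H3) holds.

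We can make these choices so that, in addition,
\begin{equation}\label{eigen}
\text{every root of unity of $\ell$-power order is $\sigma c/c$ for some $c\in F^\times$.}
\end{equation}
If $\ell=p$, there is nothing to do. If $\ell\ne p$, it suffices that $x_1=y^\ell$ for an eigenvector $y\in L^\times$ of $\sigma$ with eigenvalue $\ne1$. For then an $\ell^m$-th root of $y$ is an eigenvector in $F$ whose eigenvalue has order $\ell^{m+1}$.

If $Lu=k$, any such $y$ can be used. Otherwise $\sigma|_L$ is not inertial at $u$, by \eqref{max}. Take $z\in L\cap\cO_u$ with $u(\sigma z-z)=0$ and decompose it into eigenvectors. These lie in $\cO_u$, and one of them, with eigenvalue $\neq1$, is a unit. Call it $y$. Its residue is moved by $\sigma$ and so is transcendental over $k$. Thus $y^\ell$ can be the first member of the lifted basis.

\smallskip
\emph{Step 3: Choice of $x$ and $M$.}
Choose $x_d\in K$ transcendental over $F$. If $uF\ne u\Omega$, we require $u(x_d)\notin uF$, which is possible because $uF$ is divisible and $u\Omega$ is the divisible hull of $uK$. Put $K_0=k(x_1,\dots,x_d)$. Let $L_0$ be the separable closure of $K_0$ in $L$, and let $M_0\subset\Omega$ be the Galois closure of $L_0/K_0$.

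The union $E_\infty$ of the fields $E_n=F(x_d^{1/n})$, $n\geq1$, has divisible value group. Namely, $wE_\infty=wF$ by \eqref{approx} if $uF=u\Omega$, and $wE_\infty=wF\oplus\mathbb Q\,w(x_d)$ otherwise. By (V3), $I_w(\Omega/E_\infty)$ is a pro-$p$-group. It is the intersection of the filtered family of compact groups $I_w(\Omega/E_n)$. So for some $n$, the image of $I_w(\Omega/E_n)$ in the finite group $\Gal(M_0/K_0)$ is a $p$-group.

Put $E=E_n$ and $M=M_0E$. Then $M/E$ is finite Galois and $\sigma M=M$. By Lemma~\ref{lift}, $I_w(M/E)$ is the image of $I_w(\Omega/E)$, so it is a $p$-group. By \eqref{roots} and \eqref{eigen}, there is $c\in F^\times$ such that $x=x_d^{1/n}/c$ is fixed by $\sigma$. We have $E=F(x)$, and (H2) holds after replacing $x$ by $x^{-1}$ if necessary.

\smallskip
Now Proposition~\ref{core} provides a $k$-valuation $w'$ of $M$ at which $\sigma|_M$ is inertial and whose residue field is not algebraic over $k$. Extend it to $\Omega$. As $L_0\subset M$ and $L/L_0$ is purely inseparable, $\sigma|_L$ is inertial at $w'|_L$. As $\Omega/L$ is algebraic, $Lw'$ is not algebraic over $k$. This contradicts \eqref{max}.
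\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $N$ be the Galois closure of $L/K$ and put $H=\Gal(N/L)$. By assumption, some $k$-valuation of $N$ has a non-trivial inertia group in $\Gal(N/K)$. Applying Theorem~\ref{auto} to an element of prime order in this group, we obtain a geometric valuation $W$ of $N$ with $I_W\neq1$. The conjugates of $H$ have trivial intersection. After conjugating $W$ we may therefore assume that $I_W\not\subset H$, that is, $W$ ramifies in $L/K$.

Choose $x_1,\dots,x_{d-1}\in K\cap\cO_W$ with algebraically independent residues, and $x_d\in K^\times$ with $W(x_d)>0$. These elements form a transcendence basis of $K/k$. Let $A$ and $B$ be the integral closures of $k[x_1,\dots,x_d]$ in $K$ and $L$. Then $X=\Spec A$ is a model of $K$, and $X_L=\Spec B$.

The centers $\mathfrak p\subset A$ and $\mathfrak q\subset B$ of $W$ lie over the prime ideal $(x_d)$, so they have height one. Hence $A_{\mathfrak p}$ and $B_{\mathfrak q}$ are discrete valuation rings, and they must be the valuation rings of $W|_K$ and $W|_L$. The ramification index of $B_{\mathfrak q}/A_{\mathfrak p}$, multiplied by the inseparable degree of its residue extension, equals $[I_W:I_W\cap H]>1$, see \cite[Ch.~I, \S7]{Se79}. So $X_L\to X$ is ramified along the prime divisor defined by $\mathfrak q$.
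\end{proof}

\end{document}
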